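\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Supercritical pseudo-relativistic NLS]
{On existence thresholds, symmetry breaking and ground states for supercritical pseudo-relativistic nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded finite-energy solutions $u:\R^n\to\C$, $n\ge2$, of
\[
\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)u+\mu u=|u|^{p-1}u,\qquad \tfrac{n+1}{n-1}\le p<\tfrac{n+2}{n-2}.
\]
We give an explicit value of $mc^2/\mu$ below which only the zero solution exists, and we construct infinitely many solutions above a comparable value. The two values agree at the $H^{1/2}$-critical exponent and in the limit of large dimension. We then show that this threshold is not governed by radial solutions. In every dimension, for slightly supercritical $p$, there is an interval of $mc^2/\mu$ in which the equation has infinitely many nontrivial solutions, none of them radial or positive. Finally, we prove the conjecture of Choi, Hong and Seok that their solution is a ground state in the non-relativistic regime, and we show that it is the only one up to phase and translation.
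\end{abstract}
\maketitle

\section{Introduction}

This paper is about standing waves $\psi(t,x)=e^{i\mu t}u(x)$ of the pseudo-relativistic nonlinear Schr\"odinger equation (NLS)
\[
i\partial_t\psi=\left(\sqrt{-c^2\Delta+m^2c^4}-mc^2\right)\psi-|\psi|^{p-1}\psi
\]
in $\R^n$, where $n\ge2$ and $m,c,\mu>0$. After the substitution of $(mc^2)^{\frac1{p-1}}u(mcx)$ for $u(x)$, the equation for $u:\R^n\to\C$ contains a single parameter:
\begin{equation}\label{main}
(E-\omega)u=|u|^{p-1}u,\qquad E=\sqrt{1-\Delta},\qquad \omega=1-\frac{\mu}{mc^2}<1 .
\end{equation}
The non-relativistic regime is $\omega\to1$. By a \emph{solution} we mean one in $H^{1/2}\cap L^\infty$. Such a solution lies in $H^1$. We write
\[
p_*=\frac{n+1}{n-1},\qquad p^*=\frac{n+2}{n-2}\quad(p^*=\infty\text{ if }n=2),\qquad \gamma=\frac{p-1}{p+1},\qquad \theta=n\gamma ,
\]
so that $p_*\le p<p^*$ means $1\le\theta<2$. The action of a solution is
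\[
I(u)=\frac12\la (E-\omega)u,u\ra-\frac1{p+1}\|u\|_{p+1}^{p+1}=\frac\gamma2\|u\|_{p+1}^{p+1},
\]
where $\la u,v\ra=\operatorname{Re}\int u\bar v$. A \emph{ground state} is a nontrivial solution of least action.

For $p<p_*$, minimization gives a positive radial ground state for every $\omega<1$ \cite{CN,CS}; see \cite{Lv} for recent work on its uniqueness. The range $p\ge p_*$ was first treated by Choi, Hong and Seok \cite{CHS}. They excluded nontrivial solutions when $\omega\le0$ or $p\ge p^*$. For $p_*\le p<p^*$ and $\omega$ close to $1$, they obtained one radial solution $u_\omega$ by perturbing the positive radial solution $u_\infty$ of
\begin{equation}\label{nls}
-\Delta u+u=|u|^{p-1}u .
\end{equation}
Secchi \cite{Se} carried this construction over to other powers of $1-\Delta$. Two questions remain from \cite{CHS}. The first is to decide when standing waves exist between the two regimes. The second is the conjecture, made at the end of that paper, that $u_\omega$ is a ground state.

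Our first theorem concerns the first question. It is stated in terms of
\[
\omega_0=\frac{2\sqrt{\theta-1}}{\theta}\in[0,1).
\]

\begin{thm}[Non-existence and existence]\label{thm-ex}
Let $n\ge2$, $p_*\le p<p^*$ and $\omega<1$.
\begin{enumerate}
\item If $\omega\le\omega_0$, then \eqref{main} has only the zero solution.
\item Suppose that $\omega>0$ and
\begin{equation}\label{cond}
\frac{\omega^2}{1-\omega^2}>C_0\,\frac{\omega_0^2}{1-\omega_0^2}.
\end{equation}
Then \eqref{main} has a sequence of solutions $u_k$ with $I(u_k)\to\infty$. The constant $C_0$ depends only on $n$ if $n\ge3$, and only on an upper bound for $p$ if $n=2$.
\item The same conclusion holds if $p<\min\{\frac43,\frac{n+3}{n-1}\}$ and $\omega>\big(\frac{3-2p}{4-3p}\big)^{1/2}\omega_0$.
\end{enumerate}
\end{thm}

For $p=p_*$ the answer is complete: standing waves exist if and only if $mc^2>\mu$, and then there are infinitely many. For $p>p_*$ the two bounds differ, but they have the same order. The transition takes place at $mc^2/\mu-1\asymp(p-p_*)^{1/2}$ as $p\downarrow p_*$, and at $mc^2/\mu\asymp(p^*-p)^{-2}$ as $p\uparrow p^*$ when $n\ge3$. If $\theta$ is fixed and $n\to\infty$, the factor in (3) tends to $1$. Thus $\omega_0$ is the best non-existence bound that depends on $\theta$ alone.

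One might expect positive radial solutions to be the first to appear as $\omega$ increases. For $-\Delta u=g(u)$, under the growth conditions of Berestycki and Lions \cite{BL}, the existence of any nontrivial solution implies that of a positive radial one. The main result of this paper is that \eqref{main} violates this principle in every dimension. Put
\[
b_2=b_3=\infty,\qquad b_n=\sqrt{\frac{n-2}{n-3}}\quad(n\ge4).
\]

\begin{thm}[Symmetry breaking]\label{thm-sb}
For each $n\ge2$ there is $a_n\in(1,b_n)$ with the following property. Let $a_n<b<b_n$. If $p>p_*$ is close enough to $p_*$, depending on $n$ and $b$, and
\[
a_n\omega_0\le\omega\le b\,\omega_0,
\]
then \eqref{main} has a sequence of solutions with $I(u_k)\to\infty$, but no nontrivial solution is radially symmetric about any point. In particular, there is no positive solution.
\end{thm}

The closest phenomenon known to us occurs for the Brezis--Nirenberg problem in the three-dimensional ball. For small values of the parameter, that problem has no positive solution \cite{BN}, while Sun, Wei and Yang \cite{SWY} constructed non-radial solutions by gluing bubbles. Theorem \ref{thm-sb} needs neither a boundary nor a low dimension, and our solutions are of a different type.

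The last theorem settles the conjecture of \cite{CHS}.

\begin{thm}[Ground state]\label{thm-gs}
Let $n\ge2$ and $p_*\le p<p^*$. If $\omega<1$ is close enough to $1$, then every nontrivial solution of \eqref{main} satisfies $I(u)\ge I(u_\omega)$. Equality holds only if $u=e^{i\phi}u_\omega(\cdot-y)$ for some $\phi\in\R$ and $y\in\R^n$.
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\omega\le\omega_0$ & $a_n\omega_0\le\omega\le b\,\omega_0$ & $\omega$ close to $1$\\ \hline
nontrivial solutions & none & infinitely many & infinitely many\\ \hline
radial ones & none & none & include the ground state\\ \hline
\end{tabular}
\medskip
\caption{Solutions of \eqref{main} for $p$ slightly above $p_*$}
\end{table}

Theorem \ref{thm-ex}(1) follows quickly from the Fourier form of the Pohozaev identity, which appears in \cite{Se,BPM}. The solutions $u_k$ are vortices of large degree. They concentrate near an $\ell$-dimensional torus, and their cross-section solves an equation in $\R^{n-\ell}$ with a larger mass. We show that they exist as soon as the Pohozaev obstruction fails on one cross-section (Proposition \ref{criterion}). For \eqref{nls}, vortices go back to Lions \cite{Li}; see \cite{MT} for higher dimensions and \cite{Mi} for their ring shape at large degree. The balance between the volume of the torus and the action of the cross-section is modelled on \cite{AMN}, and we use the penalization of del Pino and Felmer \cite{dPF}.

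Theorem \ref{thm-sb} compares the spread in frequency of two kinds of solutions, measured by the product of the mean values of $E$ and $E^{-1}$. For radial solutions this product is asymptotically at least $b_n^2$. Here we use the monotone radial Hamiltonian of Cabr\'e and Sire \cite{CSi} (see also \cite{FLS}) and a cubic Pohozaev multiplier, in the spirit of the refined identity in \cite{BN}. For the cross-section of a vortex, the second variation shows that the product is strictly less than $b_n^2$. Theorem \ref{thm-gs} rests on a lower bound for the action of solutions of large amplitude. We derive it from a version of the monotonicity formula of Pacard \cite{Pa} and D\'avila, Dupaigne and Wei \cite{DDW}.

Section \ref{sec-basic} contains estimates for the operator and the proof of Theorem \ref{thm-ex}(1). The vortices are constructed in Section \ref{sec-ex}. In Section \ref{sec-rad} we exclude radial solutions and prove Theorem \ref{thm-sb}. Theorem \ref{thm-gs} is proved in Section \ref{sec-gs}, and Section \ref{sec-end} lists what remains open.

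\section{Basic estimates for the pseudo-relativistic operator}\label{sec-basic}

From now on $c$ and $C$ denote positive constants, and $\alpha=\frac1{p-1}$. In this section $d\ge1$, $M>0$ and $D=\sqrt{M^2-\Delta}$ on $\R^d$. The subordination formula
\[
e^{-tD}=\int_0^\infty\frac{t}{\sqrt{4\pi s^3}}\,e^{-t^2/4s}e^{-M^2s}e^{s\Delta}\,ds
\]
shows that $e^{-t(D-M)}$ is convolution with a radial, strictly decreasing probability density $k_t$. If $P_t$ is the Poisson kernel, then
\begin{equation}\label{kernel}
\|k_t\|_\infty\le C_d\big(t^{-d}+(M/t)^{d/2}\big),\qquad e^{-Mt}\big(k_t+t|\nabla k_t|\big)\le C_dP_t .
\end{equation}
The first bound follows from $\sqrt{M^2+|\xi|^2}-M\ge\frac13\min\{|\xi|,|\xi|^2/M\}$, and the second from comparison with $M=0$. For $\omega<M$, the operator $(D-\omega)^{-1}$ is convolution with
\[
\Gamma=\int_0^\infty e^{-(M-\omega)t}k_t\,dt .
\]
This kernel is positive and radially decreasing, $\int\Gamma=(M-\omega)^{-1}$, and $\Gamma\in L^{r/(r-1)}$ for all $r>d$.

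We call $U(\cdot,t)=e^{-tD}u$ the \emph{extension} of $u$, and write $X=(x,t)\in\R^{d+1}_+$. It satisfies $\Delta U=M^2U$ and $-U_t(\cdot,0)=Du$. Among functions with trace $u$ it minimizes $\iint(|\nabla U|^2+M^2|U|^2)$, and the minimum is $\la Du,u\ra$.

\begin{lem}[Pointwise bounds]\label{sup}
Let $\omega<M$, $\lambda>0$ and $2\le r<\infty$. If $u\in H^{1/2}\cap L^\infty$ solves $(D-\omega)u=Vu$ with $|V|\le\lambda$, then
\begin{gather}
\|u\|_\infty^r\le 2^rC_d\big(\lambda^d+(M\lambda)^{d/2}\big)\|u\|_r^r,\label{sup1}\\
|U(X)-U(X')|\le C_d\|u\|_\infty\big((\lambda+|\omega|)|X-X'|\big)^{1/2}.\label{sup2}
\end{gather}
\end{lem}

\begin{proof}
Take $t=1/(2\lambda)$ in $u=e^{-t(D-\omega)}u+\int_0^te^{-s(D-\omega)}Vu\,ds$. This gives $\|u\|_\infty\le2\|k_t\|_\infty^{1/r}\|u\|_r$, and hence \eqref{sup1}. Next,
\[
|U|\le\|u\|_\infty,\qquad |U_t|\le(\lambda+|\omega|)\|u\|_\infty,\qquad |\nabla_xU|\le C\|u\|_\infty/t .
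\]
To compare $U(x,t)$ with $U(x',t)$, pass through the level $t+s$ and optimize in $s$. This gives \eqref{sup2}.
\end{proof}

In particular, $u$ tends to zero at infinity. If $V=|u|^{p-1}$, Schauder estimates for the Neumann problem show that $U$ is $C^1$ up to the boundary, and $U$ and $\nabla U$ decay exponentially in $t$. All integral identities below contain only first derivatives. They are justified by integrating over $t>\eta$ and letting $\eta\to0$.

For $u\ne0$ we write
\[
[F(D)]_u=\la F(D)u,u\ra/\|u\|_2^2 .
\]
This is the mean of the symbol of $F(D)$ for the probability measure proportional to $|\hat u|^2d\xi$.

\begin{lem}[Pohozaev identity]\label{poho}
A nontrivial solution of $(D-\omega)u=|u|^{p-1}u$ in $\R^d$ satisfies
\begin{equation}\label{poho1}
[D]_u-M^2[D^{-1}]_u=d\gamma\,[D-\omega]_u .
\end{equation}
\end{lem}

\begin{proof}
As in \cite[Lemma 4.1]{CHS}, test the equation for $U$ with $U$ and with $x\cdot\nabla_xU$, using a cutoff in $x$. The two identities combine to $2\iint|\nabla_xU|^2=d\gamma\|u\|_{p+1}^{p+1}$. By Plancherel's theorem, the left side equals $\la(D-M^2D^{-1})u,u\ra$.
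\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}(1)]
For a nontrivial solution of \eqref{main}, identity \eqref{poho1} reads
\begin{equation}\label{h}
[h(E)]_u=0,\qquad\text{where}\quad h(s)=(\theta-1)s+\frac1s-\theta\omega .
\end{equation}
We have $h(s)\ge\theta(\omega_0-\omega)$, with equality for at most one $s>0$. Hence $\omega>\omega_0$.
\end{proof}

\section{Existence result}\label{sec-ex}

Throughout this section $p_*\le p<p^*$ and $0<\omega<1$. We state an existence criterion in \S\ref{ss-setup} and prove it in \S\ref{ss-pen}. We verify its hypotheses in two situations in \S\ref{ss-sub} and \S\ref{ss-nr}. The constants are estimated in \S\ref{ss-mom}, and Theorem \ref{thm-ex} is completed in \S\ref{ss-end}.

\subsection{Setup}\label{ss-setup}
Fix an integer $1\le\ell\le n/2$ and put $d=n-\ell$. Write
\[
x=(r_1e^{i\phi_1},\dots,r_\ell e^{i\phi_\ell},y)\in\C^\ell\times\R^{n-2\ell}.
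\]
A \emph{vortex of degree $k$} is a function $e^{ik(\phi_1+\dots+\phi_\ell)}f(r,y)$. Its extension has the form $e^{ik(\phi_1+\dots+\phi_\ell)}\Phi(r,y,t)$, where
\begin{equation}\label{red}
-\Delta_{r,y,t}\Phi-\sum_{j=1}^\ell\frac{\partial_{r_j}\Phi}{r_j}+(1+\kappa_k^2)\Phi=0,\qquad \kappa_k(x)=k\Big(\sum_{j=1}^\ell r_j^{-2}\Big)^{1/2}.
\end{equation}
Far from the axes, this leads to the equation
\begin{equation}\label{cross}
(E_\kappa-\omega)Q=|Q|^{p-1}Q\quad\text{in }\R^d,\qquad E_\kappa=\sqrt{1+\kappa^2-\Delta}.
\end{equation}
By Lemma \ref{poho}, its nontrivial solutions satisfy
\begin{equation}\label{hQ}
[h(E_\kappa)]_Q=\ell\gamma\,[E_\kappa-\omega]_Q-\kappa^2[E_\kappa^{-1}]_Q .
\end{equation}

We truncate the nonlinearity at a height $L\ge1$. Let $q=1+\frac1n<p$ and
\[
V(s)=\min\{s^{p-1},L^{p-q}s^{q-1}\},\qquad G(s)=\int_0^sV(\sigma)\sigma\,d\sigma .
\]
Then $V$ is increasing and $(q+1)G(s)\le V(s)s^2$. On $H^{1/2}(\R^d)$ define
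\[
J_\kappa(f)=\frac12\la(E_\kappa-\omega)f,f\ra-\int G(|f|),\qquad S(\kappa)=\inf_{f\ne0}\max_{s\ge0}J_\kappa(sf).
\]
The function $S$ is positive and nondecreasing on $[0,\infty)$. A nonzero critical point $f$ maximizes $J_\kappa$ on its ray, so $J_\kappa(f)\ge S(\kappa)$. If equality holds, we call $f$ a \emph{profile at $\kappa$}.

\begin{prop}[Existence criterion]\label{criterion}
Suppose that there are $L\ge1$ and $\kappa_0>0$ such that
\begin{enumerate}
\item[(a)] every profile $f$ at every $\kappa\in(0,\kappa_0]$ satisfies $\|f\|_\infty<L$;
\item[(b)] some profile $Q$ at $\kappa_0$ satisfies $[h(E_{\kappa_0})]_Q<0$.
\end{enumerate}
Then for all large $k$, equation \eqref{main} has a solution $u_k$ which is a vortex of degree $k$, and $I(u_k)\ge ck^\ell$.
\end{prop}

\subsection{Construction of vortices}\label{ss-pen}
Let $\Lambda_k=\{\kappa_k<\kappa_0\}\subset\R^n$. On this set every $r_j$ exceeds $k/\kappa_0$. Put $\varepsilon=(1-\omega)/2$ and
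\[
V_k(x,s)=\begin{cases}V(s),&x\in\Lambda_k,\\ \min\{V(s),\varepsilon\},&x\notin\Lambda_k,\end{cases}\qquad G_k(x,s)=\int_0^sV_k(x,\sigma)\sigma\,d\sigma .
\]
On $H^{1/2}(\R^n)$ let $\mathcal J_k(u)=\frac12\la(E-\omega)u,u\ra-\int G_k(x,|u|)$.

\begin{lem}\label{mp}
The functional $\mathcal J_k$ has a bounded critical point $u_k\neq0$ which is a vortex of degree $k$, and
\[
c\|u_k\|_{H^{1/2}}^2\le\mathcal J_k(u_k)\le\inf_u\sup_{s\ge0}\mathcal J_k(su).
\]
Here $u$ runs over the nonzero vortices of degree $k$, and $c$ is independent of $k$. Moreover, profiles exist at every $\kappa$, and all of them are bounded.
\end{lem}

\begin{proof}
The vortices of degree $k$ form the fixed space of an isometric torus action that preserves $\mathcal J_k$, so we may work in this space. Since $G_k(x,s)\le Cs^{q+1}$ and $2<q+1<\frac{2n}{n-1}$, the functional has mountain pass geometry. Its mountain pass level is positive and at most the stated infimum. We have $(q+1)G_k\le V_ks^2$ in $\Lambda_k$ and $2G_k\le V_ks^2\le\varepsilon s^2$ outside. Therefore
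\[
\mathcal J_k(u)-\frac{\mathcal J_k'(u)u}{q+1}\ge\frac12\Big(\frac12-\frac1{q+1}\Big)\la(E-\omega)u,u\ra .
\]
Thus a Palais--Smale sequence at the mountain pass level is bounded. It does not tend to zero in $L^{q+1}$. By Lions' vanishing lemma, its $L^2$ norms on suitable unit balls stay away from zero. The coordinates $r_j$ of the centers remain bounded, because otherwise rotations would produce arbitrarily many disjoint balls with the same norm. After translations in $y$, we get a nonzero weak limit $u_k$, which is a critical point. Fatou's lemma, applied to $\frac12V_k|u|^2-G_k\ge0$, gives the upper bound.

We have $|u_k|\le C\,\Gamma*|u_k|^q$. If $u_k\in L^r$ with $r\ge2$, then Young's inequality improves $1/r$ by any amount less than $\frac1n-\frac{q-1}r$, which is at least $\frac1{2n}$. Hence $u_k\in L^\infty$. The same arguments, with translations in all variables, apply to $J_\kappa$.
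\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
We show that, for large $k$, neither modification of the nonlinearity affects $u_k$.

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{gap}
S_0:=\inf_{0<\kappa<\kappa_0}\kappa^{-\ell}S(\kappa)<\kappa_0^{-\ell}S(\kappa_0).
\end{equation}
By (a), $Q$ solves \eqref{cross}, and for $\kappa$ near $\kappa_0$
\[
S(\kappa)\le\max_sJ_\kappa(sQ)=\frac\gamma2\left(\frac{\la(E_\kappa-\omega)Q,Q\ra}{\|Q\|_{p+1}^2}\right)^{1/\gamma},
\]
with equality at $\kappa_0$. The logarithmic derivative of the right side at $\kappa_0$ is $\kappa_0[E_{\kappa_0}^{-1}]_Q/(\gamma[E_{\kappa_0}-\omega]_Q)$. By (b) and \eqref{hQ}, it exceeds $\ell/\kappa_0$. This proves \eqref{gap}.

\medskip\noindent\textbf{Step 2.} We claim that
\begin{equation}\label{upper}
\mathcal J_k(u_k)\le(2\pi\sqrt\ell\,k)^\ell\,(S_0+o(1)).
\end{equation}
Let $0<\kappa<\kappa_0$ and $R=\sqrt\ell\,k/\kappa$. Take $\Phi\in C_c^\infty(\overline{\R^{d+1}_+})$ with nonzero trace $f$, and let $u$ be the trace of
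\[
e^{ik(\phi_1+\dots+\phi_\ell)}\Phi(r_1-R,\dots,r_\ell-R,y,t).
\]
On the support, $\kappa_k=\kappa+o(1)$ and the volume factor is $(2\pi R)^\ell(1+o(1))$. In particular, $u$ is supported in $\Lambda_k$. By the minimizing property of the extension, $\limsup_k(2\pi R)^{-\ell}\sup_s\mathcal J_k(su)$ is at most
\[
\max_s\left\{\frac{s^2}2\Big(\iint\big(|\nabla\Phi|^2+(1+\kappa^2)|\Phi|^2\big)-\omega\|f\|_2^2\Big)-\int G(s|f|)\right\}.
\]
By density, the infimum of this quantity over $\Phi$ is $S(\kappa)$. This gives \eqref{upper}, and with it $\|u_k\|_{H^{1/2}}^2\le Ck^\ell$.

\medskip\noindent\textbf{Step 3.} We show that $\|u_k\|_\infty\le C$. A unit ball $B$ that meets $\Lambda_k$ has at least $ck^\ell$ disjoint rotated copies, so $\|u_k\|_{L^2(B)}\le C$. The equation gives
\begin{equation}\label{conv}
|u_k|\le\varepsilon\,\Gamma*\big(1_{\Lambda_k^c}|u_k|\big)+C\,\Gamma*\big(1_{\Lambda_k}|u_k|^q\big),\qquad \varepsilon\int\Gamma=\frac12 .
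\end{equation}
Let $r=3n/2$. The kernel $\Gamma$ is radially decreasing and belongs to $L^1\cap L^{r/(r-1)}$. Taking the supremum over the balls $B$ above, we get
\[
\|u_k\|_\infty\le C\sup_B\big\||u_k|^q\big\|_{L^r(B)}\le C\|u_k\|_\infty^{q-2/r}.
\]
Since $q-2/r=1-\frac1{3n}$, the bound follows. By \eqref{sup2}, the extensions of the $u_k$ are equicontinuous.

\medskip\noindent\textbf{Step 4.} Let $x_k$ be points at bounded distance from $\Lambda_k$ with $|u_k(x_k)|\ge c$. Along a subsequence, $\kappa_k(x_k)\to\kappa\in[0,\kappa_0]$. Let $\Phi_k$ correspond to $u_k$ as in \eqref{red}, and center the variables $(r,y)$ at $x_k$. By Steps 2 and 3, a further subsequence of $\Phi_k$ converges, locally uniformly and weakly in $H^1_{\rm loc}$, to some $\Phi\in H^1(\R^{d+1}_+)$ with trace $f\ne0$. We may also assume that the indicator functions of $\Lambda_k$ converge weakly-$*$ to some $\chi$. All the radii tend to infinity, so \eqref{red} yields
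\[
(E_\kappa-\omega)f=\widetilde V(\cdot,|f|)f,\qquad \widetilde V=\chi V+(1-\chi)\min\{V,\varepsilon\}.
\]
Let $\widetilde J$ be the functional of this equation. Since $\widetilde V\le V$ and $\widetilde V$ is nondecreasing in $s$,
\[
S(\kappa)\le\sup_s\widetilde J(sf)=\widetilde J(f).
\]
On the other hand, $\mathcal J_k(u_k)$ is the integral of the nonnegative function $\frac12V_k|u_k|^2-G_k$. Restricting this integral to bounded sets of the centered variables, we find
\[
\widetilde J(f)\le\liminf_k\frac{\mathcal J_k(u_k)}{\prod_j2\pi r_j(x_k)}.
\]
The arithmetic-geometric mean inequality gives $\prod_jr_j\ge(\sqrt\ell\,k/\kappa_k)^\ell$. Together with \eqref{upper}, we obtain
\begin{equation}\label{sandwich}
S(\kappa)\le\widetilde J(f)\le\kappa^\ell S_0 .
\end{equation}
By \eqref{gap} and $S(0)>0$, this forces $0<\kappa<\kappa_0$. Then $\widetilde J(f)=S(\kappa)$, by the definition of $S_0$.

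\medskip\noindent\textbf{Step 5.} At bounded distance from $\partial\Lambda_k$ we have $\kappa_k\to\kappa_0$. So Step 4 shows that, for every $R$, $u_k\to0$ uniformly on the $R$-neighborhood of $\partial\Lambda_k$. Let $\sigma_k=\sup_{\Lambda_k^c}|u_k|$. By \eqref{conv},
\[
\sigma_k\le\frac{\sigma_k}2+o(1)+C\int_{|x|>R}\Gamma .
\]
Thus $\sigma_k\to0$, and $V_k(x,|u_k|)=V(|u_k|)$ everywhere for large $k$.

Now let $x_k$ be a maximum point of $|u_k|$. Testing the equation with $u_k$ gives $V(|u_k(x_k)|)\ge1-\omega$. Hence $x_k\in\Lambda_k$ and $\operatorname{dist}(x_k,\partial\Lambda_k)\to\infty$. In Step 4 we then have $\chi=1$, so every limit $f$ is a profile. By (a), $\|u_k\|_\infty<L$ for large $k$, and $u_k$ solves \eqref{main}. Finally, $|u_k|\ge c$ on a neighborhood of fixed width of the torus through $x_k$, which gives $I(u_k)\ge ck^\ell$.
\end{proof}

\subsection{Subcritical cross-sections}\label{ss-sub}
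Assume that $d\gamma<1$, that is, $p$ is $H^{1/2}$-subcritical in $\R^d$. By rearrangement and the compactness of radially decreasing sequences, the quotient
\begin{equation}\label{quot}
\la(E_\kappa-\omega)f,f\ra/\|f\|_{p+1}^2
\end{equation}
has a positive, radially decreasing minimizer $Q$. It is bounded, by the usual subcritical bootstrap (cf.\ \cite{CN,CS}). We normalize it to solve \eqref{cross}. When $\theta>1$, we take this minimizer at the value $\kappa_0$ below and define $\rho$ by
\begin{equation}\label{rho}
\kappa_0^2=\frac\ell n\cdot\frac{2-\theta}{\theta-1},\qquad \rho=[E_{\kappa_0}]_Q\,[E_{\kappa_0}^{-1}]_Q\ge1 .
\end{equation}

\begin{lem}\label{sub}
Let $d\gamma<1$. The conclusion of Proposition \ref{criterion} holds if $\theta=1$, or if $\theta>1$ and $\omega^2>\rho\,\omega_0^2$. Moreover, $\rho\le(1-d\gamma)^{-1}$.
\end{lem}

\begin{proof}
Fix any $\kappa_0$. Since $S(\kappa_0)$ is nonincreasing in $L$, the profiles at $\kappa\le\kappa_0$ are bounded in $H^{1/2}\subset L^{p+1}$ independently of $L$. For $\lambda=\|f\|_\infty^{p-1}$, estimate \eqref{sup1} with $r=p+1$ gives $\lambda^{1/\gamma}\le C(1+\lambda^d)$. As $d<1/\gamma$, condition (a) holds for large $L$. If also $L>\|Q\|_\infty$, then $Q$ is a profile, because $G(s)\le s^{p+1}/(p+1)$.

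It remains to check (b). If $\theta=1$, then $h(s)=1/s-\omega$, and $\kappa_0=1/\omega$ works. Let $\theta>1$, and put
\[
z=[E_{\kappa_0}]_Q/\sqrt\rho,\qquad \omega'=\omega/\sqrt\rho>\omega_0,\qquad z_0=(\theta-1)^{-1/2}.
\]
Identity \eqref{poho1} and the choice of $\kappa_0$ give
\begin{equation}\label{z}
(1-d\gamma)z^2+d\gamma\,\omega'z=1+\kappa_0^2=(1-d\gamma)z_0^2+d\gamma\,\omega_0z_0 .
\end{equation}
Hence $z<z_0$. Since $z_0^2=1+\frac n\ell\kappa_0^2$, we get
\[
d\gamma\,z(z-\omega')=z^2-1-\kappa_0^2<\frac d\ell\,\kappa_0^2 .
\]
By \eqref{hQ}, $[h(E_{\kappa_0})]_Q=\sqrt\rho\,\big(\ell\gamma(z-\omega')-\kappa_0^2/z\big)<0$. Finally, $\rho=z^2[E_{\kappa_0}^{-1}]_Q^2\le z^2/(1+\kappa_0^2)$, and this is at most $(1-d\gamma)^{-1}$ by \eqref{z}.
\end{proof}

\subsection{Non-relativistic cross-sections}\label{ss-nr}
For larger $p$, the cross-section may itself be supercritical. We then use small profiles.

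\begin{lem}\label{nr}
Let $p\le\bar p<\infty$. There is $\eta=\eta(n,\bar p)>0$ such that the conclusion of Proposition \ref{criterion} holds, with $\ell=1$, whenever $1-\omega\le\frac\eta4(2-\theta)^2$.
\end{lem}

\begin{proof}
All constants depend only on $n$ and $\bar p$. Take $L=1$, and define $\kappa_0$ by $\sqrt{1+\kappa_0^2}=1+\eta(2-\theta)$. For $\kappa\le\kappa_0$ put
\[
\tau=\sqrt{1+\kappa^2}-\omega\le2\eta(2-\theta),\qquad \nu=\frac1\gamma-\frac{n-1}2>\frac12 .
\]
Fix $\varphi\in C_c^\infty(\R^d)$ with $\frac12\|\varphi\|_{H^1}^2<\frac1{p+1}\|\varphi\|_{p+1}^{p+1}$ for all $p\in[p_*,\bar p]$, and let $g=\tau^\alpha\varphi(\sqrt\tau\,\cdot)$. For small $\eta$ we have $|g|\le1$. Since $E_\kappa-\omega\le\tau-\Delta$, it follows that $J_\kappa(g)<0$ and
\[
S(\kappa)\le\max_{0\le s\le1}J_\kappa(sg)\le C\tau^\nu .
\]
Hence every profile $f$ at $\kappa$ satisfies $\int V(|f|)|f|^2\le C\tau^\nu$.

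Let $\sigma=\|f\|_\infty$. If $\sigma>1$, then \eqref{sup1} with $\lambda=\sigma^{1/n}$ gives $\sigma^{p+1}\le C\sigma^{d/n}\sigma^{p-q}\tau^\nu$, which is false for small $\eta$. So $\sigma\le1$. Now \eqref{sup1} with $\lambda=\sigma^{p-1}$ gives $\lambda^\nu\le C\tau^\nu$, that is, $\sigma^{p-1}\le C_1\tau$. This proves (a).

For (b), observe that for $s\ge1$
\[
h(s)=\theta(1-\omega)-(2-\theta)(s-1)+\frac{(s-1)^2}s\le2(1-\omega)-(2-\theta)(s-1)+(s-\omega)^2 .
\]
A profile $Q$ at $\kappa_0$ has $[(E_{\kappa_0}-\omega)^2]_Q\le\|Q\|_\infty^{2(p-1)}\le C_1^2\tau^2$. Therefore
\[
[h(E_{\kappa_0})]_Q\le(2-\theta)^2\Big(\frac\eta2-\eta+4C_1^2\eta^2\Big),
\]
which is negative for small $\eta$.
\end{proof}

\subsection{Bounds for $\rho$}\label{ss-mom}
The bound on $\rho$ in Lemma \ref{sub} is too weak when $n\ge4$. We improve it through the second variation of \eqref{quot}. Let $Q$ be a minimizer as in \S\ref{ss-sub}, where we now also allow $\kappa=\omega=0$. Write
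\[
M=\sqrt{1+\kappa^2},\qquad T=E_\kappa-\omega,\qquad \tau=M-\omega .
\]
Since $(T-\frac\tau2)Q\le C1_{B_R}$ for some $R$, the positivity and integrability of the resolvent kernel give $Q\in L^1$. Thus
\[
N(s)=\int Q^s
\]
is finite and log-convex for $s\ge1$. Integrating $Q=T^{-1}Q^p$ gives $N(p)=\tau N(1)$.

\begin{lem}[Moment inequalities]\label{mom}
Let $p\le2$ and $w=N(p+1)N(3-p)/N(2)^2$. Then
\begin{equation}\label{mom1}
[E_\kappa]_Q[E_\kappa^{-1}]_Q\le1+\frac{w-1}p .
\end{equation}
Moreover, for $0<\beta<\frac12$,
\begin{equation}\label{mom2}
1-\frac{N(p+1-\beta)^2}{N(p+1)N(p+1-2\beta)}\le\frac{\beta^2}{(p-1)(1-2\beta)}\left(1-\frac{\tau N(2-2\beta)}{N(p+1-2\beta)}\right).
\end{equation}
\end{lem}

\begin{proof}
Since $Q$ is a minimizer, every real $\varphi\in H^{1/2}$ satisfies
\begin{equation}\label{second}
\la T\varphi,\varphi\ra\ge p\int Q^{p-1}\varphi^2-\frac{p-1}{N(p+1)}\Big(\int Q^p\varphi\Big)^2 .
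\end{equation}
Let $\mathbb E$, $\operatorname{Var}$ and $\operatorname{Cov}$ refer to the probability measure $Q^{p+1}dx/N(p+1)$. Take $\varphi=T^{-1}Q$, and put $\eta=\varphi/Q$ and $\zeta=Q^{1-p}$. Then \eqref{second} gives
\begin{align*}
\frac{\la T^{-1}Q,Q\ra}{N(p+1)}=\frac{2\la Q,\varphi\ra-\la T\varphi,\varphi\ra}{N(p+1)}
&\le2\,\mathbb E\zeta\,\mathbb E\eta-(\mathbb E\eta)^2+2\operatorname{Cov}(\zeta,\eta)-p\operatorname{Var}\eta\\
&\le(\mathbb E\zeta)^2+\frac1p\operatorname{Var}\zeta .
\end{align*}
Dividing by $(\mathbb E\zeta)^2=N(2)^2/N(p+1)^2$, we get $[T]_Q[T^{-1}]_Q\le1+(w-1)/p$. Now $[T]_Q[T^{-1}]_Q-1$ is the mean of
\[
\frac{(T(\xi)-T(\xi'))^2}{2\,T(\xi)T(\xi')}
\]
over independent frequencies $\xi,\xi'$. It does not increase when $\omega\ge0$ is added to $T$. This proves \eqref{mom1}.

For \eqref{mom2} we take $\varphi=Q^{1-\beta}$ and use the Stroock--Varopoulos argument \cite{Va}. By the Cauchy--Schwarz inequality,
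\[
(a^{1-\beta}-b^{1-\beta})^2\le\Big(1+\frac{\beta^2}{1-2\beta}\Big)(a-b)(a^{1-2\beta}-b^{1-2\beta})\qquad(a,b>0).
\]
Put $a=Q(x)$ and $b=Q(x')$, integrate against $k_t(x-x')/2t$, and let $t\to0$. The right side converges because $Q$ and $(E_\kappa-M)Q$ are integrable and $Q^{1-2\beta}$ is bounded. Hence $\varphi\in H^{1/2}$ and
\[
\la(T-\tau)\varphi,\varphi\ra\le\Big(1+\frac{\beta^2}{1-2\beta}\Big)\big(N(p+1-2\beta)-\tau N(2-2\beta)\big).
\]
Combining this with \eqref{second} gives \eqref{mom2}.
\end{proof}

\begin{prop}\label{rhobound}
Let $\ell=\lfloor n/2\rfloor$, and let $\rho=\rho(p,\omega)$ be given by \eqref{rho}.
\begin{enumerate}
\item If $p_*<p<\frac43$ and $d\gamma<1$, then $\rho\le\frac{3-2p}{4-3p}$.
\item For every $n\ge2$, we have $\rho_*:=\limsup_{p\downarrow p_*}\sup_{0<\omega<1}\rho(p,\omega)<b_n^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) With $\beta=p-1$, inequality \eqref{mom2} gives $1-\frac1w\le\frac{p-1}{3-2p}$. Hence $\rho\le w\le\frac{3-2p}{4-3p}$ by \eqref{mom1}.

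(2) Note that $d\gamma\to d/n<1$. Lemma \ref{sub} gives $\rho_*\le n/\ell$, which settles $n=2,3$. Let $n\ge4$, and take a sequence $(p_j,\omega_j)$ that realizes $\rho_*$. Rescale the minimizers so that the mass $\sqrt{1+\kappa_0^2}$ becomes $1$. This preserves $\rho$, and the new frequencies tend to $0$ because $\kappa_0\to\infty$.

The minimal values of the rescaled quotients are bounded above and below. So the rescaled minimizers $Q_j$ are bounded in $H^{1/2}$ and stay away from zero, and by \eqref{sup1} they are bounded in $L^\infty$. Being radially decreasing, they satisfy $Q_j\le C(1+|x|)^{-d/2}$. Along a subsequence, $Q_j^{p_j}$ converges in $L^2$ by dominated convergence, and then $Q_j$ converges in $H^1$ by the equation. The limit $Q$ is a minimizer for $p=p_*$ and $\kappa=\omega=0$, and $\rho_*=[E_0]_Q[E_0^{-1}]_Q$.

For this $Q$ we have $\tau=1$ and $N(1)=N(p)$. By log-convexity,
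\begin{equation}\label{shape}
N\le N(p)\ \text{ on }[1,p],\qquad N\text{ is nondecreasing on }[p,\infty).
\end{equation}
Identity \eqref{poho1} gives $[E_0^{-1}]_Q=\frac\ell n[E_0]_Q$, so that
\[
A:=\frac{N(p+1)}{N(2)}=[E_0]_Q=\sqrt{\frac{n\rho_*}\ell}.
\]
Put $y=N(3-p)/N(2)=w/A$, and suppose that $\rho_*\ge b_n^2$. By \eqref{mom1} we have $w\ge1+p(\rho_*-1)$. Since $(1+p(s-1))/\sqrt s$ increases with $s$,
\[
w\ge w_n:=\frac{n^2-3n+4}{(n-1)(n-3)},\qquad y\ge y_n:=\frac{w_n}{b_n}\sqrt{\frac\ell n}.
\]
We reach a contradiction in each dimension.

If $n=4$, then $y_4=\frac43$. But $p=\frac53$, and \eqref{shape} gives $y=N(\frac43)/N(2)\le1$.

If $n=5$, then $p=\frac32$, $y^2\ge\frac{49}{60}$ and $A^2\ge\frac{15}4$. Log-convexity gives $N(\frac54)/N(\frac74)\ge y>\frac9{10}$. So \eqref{mom2} with $\beta=\frac38$ yields
\[
1-\frac{N(\frac{17}8)^2}{N(\frac52)N(\frac74)}\le\frac98(1-y)<\frac9{80}.
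\]
On the other hand, $N(\frac{17}8)^2\le N(2)^{3/2}N(\frac52)^{1/2}$, and $N(\frac74)\ge N(\frac32)$ by \eqref{shape}. Hence the left side is at least $1-1/(y\sqrt A)>\frac15$.

If $n\ge6$, we can take $\beta=p-1=\frac2{n-1}$. Log-convexity gives $N(4-2p)/N(3-p)\ge y$, so \eqref{mom2} yields $1-\frac1{w_n}\le\frac2{n-5}(1-y_n)$. Equivalently,
\[
y_n\le\frac12+\frac{n+9}{2(n^2-3n+4)} .
\]
The right side equals $\frac{37}{44}$ for $n=6$ and $\frac34$ for $n=7$, and it is less than $\frac7{10}$ for $n\ge8$. However, $y_6^2=\frac{121}{150}>(\frac{37}{44})^2$ and $y_7^2=\frac{64}{105}>\frac9{16}$. For $n\ge8$ we use $w_n\ge b_n^2$ to get
\[
y_n^2\ge\frac{(n-1)(n-2)}{2n(n-3)}>\frac12 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-ex}(2) and (3)}\label{ss-end}
For (2), take $\ell=1$. Choose $\theta_1=\theta_1(n)>1$ so that $1-d\gamma\ge\frac1{2n}$ and $4n\omega_0^2\le1$ whenever $\theta\le\theta_1$. In this range, \eqref{cond} with $C_0\ge4n$ implies $\omega^2>2n\omega_0^2$, and Lemma \ref{sub} applies. If $\theta>\theta_1$, then \eqref{cond} implies
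\[
1-\omega<\frac{1-\omega_0^2}{C_0\,\omega_0^2}\le\frac{(2-\theta)^2}{4C_0(\theta_1-1)} .
\]
For large $C_0$, Lemma \ref{nr} applies. When $n\ge3$ we can take $\bar p=p^*$.

For (3), take $\ell=\lfloor n/2\rfloor$. Then $d\le\frac{n+1}2$, so $p<\frac{n+3}{n-1}$ implies $d\gamma<1$. The claim follows from Lemma \ref{sub} and Proposition \ref{rhobound}(1).\qed

\section{Non-existence result for radial solutions}\label{sec-rad}

The solutions in this section may be complex-valued or change sign, and no bound on their action is assumed.

\begin{prop}\label{norad}
Let $0<b<b_n$. If $p>p_*$ is close enough to $p_*$ and $\omega\le b\,\omega_0$, then \eqref{main} has no nontrivial radial solution.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-sb} assuming Proposition \ref{norad}]
By Proposition \ref{rhobound}(2), we can choose $a_n$ with $\rho_*<a_n^2<b_n^2$. Lemma \ref{sub} then provides the solutions $u_k$, and Proposition \ref{norad} excludes radial ones.

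A positive solution would be radial about some point, by the method of moving planes in integral form \cite{CLO} (see also \cite{DQW}). Indeed, $u=\Gamma*u^p$ with $\Gamma$ strictly radially decreasing. If $g$ is $u$ minus its reflection, restricted to a half-space, then
\[
\|g_+\|_\infty\le\big\|\Gamma*\big(pu^{p-1}1_{\{g>0\}}\big)\big\|_\infty\|g_+\|_\infty .
\]
Since $u$ vanishes at infinity, the first factor on the right is less than $1$ whenever $\{g>0\}$ meets a fixed large ball in a set of small measure. This allows the plane to start, and to move until it is a plane of symmetry.
\end{proof}

We first study the equation that arises in the limit $p\downarrow p_*$. Write $|\nabla|=\sqrt{-\Delta}$.

\begin{lem}[Radial solutions of the critical half-wave equation]\label{crit}
Let $p=p_*$, and let $W\in\dot H^{1/2}\cap\dot H^{-1/2}$ be a nonzero radial weak solution of $|\nabla|W=|W|^{p-1}W$ in $\R^n$. Then $n\ge4$ and
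\[
\big[|\nabla|\big]_W\,\big[|\nabla|^{-1}\big]_W\ge\frac{n-2}{n-3}.
\]
\end{lem}

\begin{proof}
The harmonic extension $U$ belongs to $H^1(\R^{n+1}_+)$. By the Brezis--Kato argument \cite{BK} and Schauder estimates, it is $C^1$ up to the boundary. Put
\[
\mathcal Y=\iint|U|^2=\frac12\la|\nabla|^{-1}W,W\ra,\qquad \mathcal N=\int|x|^2|W|^{p+1}.
\]
Test the equation with $\eta^2U$, where $\eta=\min\{(|X|-R_0)_+,R\}$. By the Sobolev trace inequality,
\[
\iint|\nabla(\eta U)|^2\le\mathcal Y+\int\eta^2|W|^{p+1}\le\mathcal Y+C\|W\|_{L^{p+1}(|x|>R_0)}^{p-1}\iint|\nabla(\eta U)|^2 .
\]
Fix $R_0$ large and let $R\to\infty$. We find that $\mathcal N$ and $\iint|X|^2|\nabla U|^2$ are finite. This allows us to remove the cutoffs at infinity in the identities below.

Let $r=|x|$ and $\chi=r^2-3t^2$, and consider the vector field $\Xi=(\chi x,\,3r^2t-t^3)$. It is tangent to the boundary, and in the $(r,t)$-plane it is the holomorphic field $(r+it)^3$. Since $\nabla U$ has no angular component,
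\[
\operatorname{Re}\big(\nabla\bar U\cdot\nabla\Xi\,\nabla U\big)=3(r^2-t^2)|\nabla U|^2,\qquad \operatorname{div}\Xi=6(r^2-t^2)+(n-1)\chi .
\]
Testing with $\Xi\cdot\nabla U$ therefore gives $\frac{n-1}2\iint\chi|\nabla U|^2=\frac{n+2}{p+1}\mathcal N$, that is,
\[
\iint\chi|\nabla U|^2=\frac{n+2}n\,\mathcal N .
\]
Next, $\Delta\chi=2(n-3)$, and $\chi_t=0$ on the boundary. Testing with $\chi U$ gives $\iint\chi|\nabla U|^2=\mathcal N+(n-3)\mathcal Y$. Hence
\begin{equation}\label{cubic}
\mathcal N=\frac{n(n-3)}2\,\mathcal Y ,
\end{equation}
and in particular $n\ge4$.

For $\lambda>0$ let $\sigma=(r^2+(t+\lambda)^2)^{1/2}$. Integration by parts, and testing with $\sigma^2U$, give
\begin{gather*}
\iint\sigma\nabla\sigma\cdot\nabla|U|^2=-(n+1)\mathcal Y-\lambda\|W\|_2^2,\\
\iint\big(\sigma^2|\nabla U|^2+\sigma\nabla\sigma\cdot\nabla|U|^2\big)=\mathcal N+\lambda^2\la|\nabla|W,W\ra .
\end{gather*}
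Using \eqref{cubic}, we obtain
\[
\iint\big|\sigma\nabla U+(n-1)U\nabla\sigma\big|^2=\lambda^2\la|\nabla|W,W\ra-(n-2)\lambda\|W\|_2^2+\frac{(n-2)(n-3)}2\,\mathcal Y .
\]
The right side is thus nonnegative for all $\lambda$. Its discriminant gives the inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{norad}]
Suppose that nontrivial radial solutions $u$ exist along a sequence $p\downarrow p_*$, with $\omega\le b\,\omega_0$. We omit the index and pass to subsequences freely. By Theorem \ref{thm-ex}(1), $\omega>0$, and we may assume that $\omega\le\frac12$. Put $\delta=\theta-1\to0$ and $u(x)=\delta^{-\alpha/2}v(x/\sqrt\delta)$. With $D=\sqrt{\delta-\Delta}$, equations \eqref{main} and \eqref{h} become
\begin{equation}\label{v}
(D-\omega\sqrt\delta)v=|v|^{p-1}v,\qquad [D+D^{-1}]_v=\frac{2\omega}{\omega_0}\le2b .
\end{equation}
Our aim is to show that $v$ converges in $L^2$ to a nonzero limit.

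\medskip\noindent\textbf{Step 1: local identities.} Let $m=\|v\|_2^2$ and $U=e^{-tD}v$. Define the radial functions
\begin{gather*}
K=\int_0^\infty|U_r|^2dt,\qquad Z=\int_0^\infty|U_t|^2dt,\qquad Y=\int_0^\infty|U|^2dt,\\
H=K-Z-\delta Y+\omega\sqrt\delta\,|v|^2+\frac2{p+1}|v|^{p+1}.
\end{gather*}
By \eqref{v} and Plancherel's theorem, the integrals of $K$, $Z$, $Y$ and $|v|^{p+1}$ over $\R^n$ are at most $Cm$, and $\iint t|\nabla U|^2\le m/2$. We multiply $\Delta U=\delta U$ by $\bar U_r$, by $\bar U$, and by $t\chi\bar U_t$ with $\chi\in C_c^\infty(\R^n)$. Taking real parts and integrating, we get
\begin{gather}
rH'=-2(n-1)K,\label{id1}\\
\tfrac12\Delta Y=K+Z+\delta Y-\omega\sqrt\delta\,|v|^2-|v|^{p+1}=2K-H-\gamma|v|^{p+1},\label{id2}\\
\Big|\int\chi\,(K-Z+\delta Y)\Big|=\Big|2\operatorname{Re}\iint t\,\bar U_t\,\nabla\chi\cdot\nabla_xU\Big|\le\frac m2\|\nabla\chi\|_\infty .\label{id3}
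\end{gather}
Identity \eqref{id2} holds in the sense of distributions. Since $H$ is nonincreasing and integrable, $H\ge0$. We also have $|v|^2\le2\sqrt{ZY}$. Hence $\omega\sqrt\delta\,|v|^2\le\frac12(Z+\delta Y)$, and
\begin{equation}\label{HZ}
H+\tfrac12Z\le K+|v|^{p+1}.
\end{equation}

\medskip\noindent\textbf{Step 2: decay.} Let $L=\max\{1,m^{1/n}\}$. We claim that
\begin{equation}\label{tail}
\int_{|x|>AL}|v|^2\le CmA^{-1/10}\qquad\text{for all }A\ge2 .
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. By \eqref{kernel}, $|\nabla_xU|\le C\min\{\mathcal Mv/t,\mathcal M(\nabla v)\}$. Thus
\[
K\le C\,\mathcal Mv\cdot\mathcal M(\nabla v).
\]
Put $a=p+1-\frac1n\in(2,5)$ and $s=a/(p+1)<1$. The exponent $a/p$ stays in a compact subset of $(1,\infty)$. On $L^{a/p}$, the operator $\nabla D^{-1}$ is uniformly bounded by the H\"ormander--Mikhlin theorem, and $D(D-\omega\sqrt\delta)^{-1}$ has norm at most $(1-\omega)^{-1}$. Hence $\|\nabla v\|_{a/p}\le C\|v\|_a^p$. By \eqref{HZ}, H\"older's inequality and the maximal theorem,
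\[
\int H^s\le\int K^s+\int|v|^a\le C\int|v|^a\le C\int\big(|v|^2+|v|^{p+1}\big)\le Cm .
\]
As $H$ is monotone, $H(R)\le C(m/R^n)^{1/s}$. For $R\ge L$, identity \eqref{id1} now gives
\[
\int_{R<|x|<2R}K\le CR^nH(R)\le Cm(L/R)^{1/a}.
\]
Summing over dyadic shells, we get $\int_{|x|>AL/2}K\le CmA^{-1/5}$. Test \eqref{id2} with a cutoff that vanishes for $|x|<AL/2$ and equals $1$ for $|x|>AL$. Since $H\ge0$, this gives $\int_{|x|>AL}|v|^{p+1}\le CmA^{-1/5}$. By \eqref{HZ}, the same bound holds for $Z$. Then \eqref{tail} follows from $|v|^2\le2\sqrt{ZY}$.

\medskip\noindent\textbf{Step 3: $m$ is bounded.} Suppose that $m=L^n\to\infty$. The functions $K(Lx)$, $Z(Lx)$, $H(Lx)$ and $|v(Lx)|^{p+1}$ are bounded in $L^1$. On $\R^n\setminus\{0\}$ they converge weakly to finite radial measures $K_\infty$, $Z_\infty$, $H_\infty$ and $\nu$. By \eqref{id2} and \eqref{id3},
\[
\nu=K_\infty+Z_\infty,\qquad K_\infty=Z_\infty .
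\]
The definition of $H$ then gives $H_\infty=\frac{n-1}n\nu=\frac{2(n-1)}nK_\infty$. So \eqref{id1} becomes $x\cdot\nabla H_\infty=-nH_\infty$, and $H_\infty$ is a multiple of $|x|^{-n}$. Its mass is finite, so it vanishes, and so does $Z_\infty$. Therefore
\[
\int_{L/A<|x|<AL}|v|^2=o(m)\qquad\text{for each }A.
\]
By H\"older's inequality, $\int_{|x|<L/A}|v|^2\le CmA^{-\theta}$. Together with \eqref{tail}, this contradicts $\|v\|_2^2=m$ when $A$ is large.

\medskip\noindent\textbf{Step 4: passage to the limit.} The functions $v/\sqrt m$ are bounded in $H^{1/2}$. By \eqref{tail} and Step 3, they converge in $L^2$ to a function of norm one. Moreover,
\[
\big\||v|^p\big\|_{(p+1)/p}\le Cm^{p/(p+1)},\qquad \frac p{p+1}>\frac{p_*}{p_*+1}>\frac12 .
\]
If $m\to0$, the limit would lie in the kernel of $|\nabla|$, which is impossible. Hence $v\to W\ne0$ in $L^2$. The nonlinear terms are locally equi-integrable, so $|\nabla|W=|W|^{p_*-1}W$. Fatou's lemma in Fourier space and \eqref{v} give $[|\nabla|+|\nabla|^{-1}]_W\le2b$. By Lemma \ref{crit}, $n\ge4$ and $b\ge b_n$. This is a contradiction.
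\end{proof}

\section{Ground state result}\label{sec-gs}

For $p>p_*$, a function can have a large maximum although its $H^{1/2}$ and $L^{p+1}$ norms are small, and the usual bootstrap does not prevent this for solutions. The next proposition does.

\begin{prop}[Lower bound for the action]\label{lower}
Let $p_*\le p<p^*$. There is $c=c(n,p)>0$ such that every nontrivial solution of \eqref{main} satisfies
\[
\|u\|_{p+1}^{p+1}\ge c\,\min\{1,\lambda\}^{\frac1\gamma-\frac n2},\qquad\text{where }\lambda=\|u\|_\infty^{p-1}.
\]
\end{prop}

\begin{proof}
Recall that $0<\omega<1$. For bounded $\lambda$ the claim follows from \eqref{sup1}. So it suffices to exclude a sequence of solutions with $\lambda\to\infty$ and $\|u\|_{p+1}\to0$. We may assume that $|u(0)|=\|u\|_\infty$.

Let $B^+$ be the unit half-ball in $\R^{n+1}_+$, with flat boundary $B$ and curved boundary $S^+$. Put $U^R(X)=R^\alpha U(RX)$ and $\Psi(R)=U^R|_{S^+}\in L^2(S^+)$. Define
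\[
\mathcal E(R)=\frac12\int_{B^+}\big(|\nabla U^R|^2+R^2|U^R|^2\big)-\int_B\Big(\frac{\omega R}2|U^R|^2+\frac{|U^R|^{p+1}}{p+1}\Big)+\frac\alpha2\|\Psi\|^2 .
\]
A dot denotes $R\frac d{dR}$, so that $\dot\Psi=X\cdot\nabla U^R+\alpha U^R$ on $S^+$. Testing the equation for $U^R$ on $B^+$ with $U^R$ and with $\dot U^R$ gives
\begin{align}
\mathcal E&=\frac\gamma2\int_B|U^R|^{p+1}+\frac12\la\Psi,\dot\Psi\ra,\label{E1}\\
\dot{\mathcal E}&=\|\dot\Psi\|^2+R^2\int_{B^+}|U^R|^2-\frac{\omega R}2\int_B|U^R|^2 .\label{E2}
\end{align}

We first control the negative term in \eqref{E2}. By \eqref{E1}, there is $C_1=C_1(n,p)$ with
\[
\frac12\int_B|U^R|^2\le C_1\Big(1+\mathcal E-\frac12\la\Psi,\dot\Psi\ra\Big).
\]
Set $\mathcal F=e^{C_1R}(1+\mathcal E)$. For $C_1R\le\frac12$ we obtain
\[
\dot{\mathcal F}\ge\frac12\|\dot\Psi\|^2-2C_1^2R^2\|\Psi\|^2 .
\]
Let $R_0<R$ and $A=\int_{R_0}^R\|\dot\Psi\|^2\frac{dr}r$. For $R_0\le r\le R$ we have $\|\Psi(r)\|^2\le2\|\Psi(R)\|^2+2A\log(R/r)$. Thus $\int_{R_0}^Rr\|\Psi(r)\|^2dr\le R^2(\|\Psi(R)\|^2+A/2)$, and
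\begin{equation}\label{almost}
\mathcal F(R)+\|\Psi(R)\|^2\ge\mathcal F(R_0)\qquad\text{for }R_0<R\le\frac1{2C_1}.
\end{equation}

Next we look at the scale $1/\lambda$. By \eqref{sup2}, for $\lambda R\le1$,
\[
\|\Psi(R)\|^2=|S^+|\,(\lambda R)^{2\alpha}\big(1+O(\sqrt{\lambda R})\big).
\]
For a small fixed $\eta$, this quantity increases by a fixed positive amount between $R=\eta/(2\lambda)$ and $R=\eta/\lambda$. By the mean value theorem and \eqref{E1}, there is $R_0\le\eta/\lambda$ with $\mathcal E(R_0)\ge c_0$, where $c_0=c_0(n,p)>0$.

Fix $R_1\le1/(2C_1)$ with $e^{C_1R_1}<1+c_0$. For large $\lambda$, inequality \eqref{almost} gives
\[
\mathcal E(R)+\|\Psi(R)\|^2\ge(1+c_0)e^{-C_1R_1}-1>0\qquad\text{for }R_1/2\le R\le R_1 .
\]
Integrate this against a fixed nonnegative bump function supported in $(R_1/2,R_1)$. Use \eqref{E1}, and integrate the term $\la\Psi,\dot\Psi\ra$ by parts. We find
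\[
\|u\|_{p+1}^{p+1}+\iint_{|X|<R_1}|U|^2\ge c .
\]
The left side tends to zero, since $\|U(\cdot,t)\|_{p+1}\le\|u\|_{p+1}$. This is a contradiction.
\end{proof}

We now recall what we need from earlier work. Put $\tau=1-\omega$ and $u(x)=\tau^\alpha v(\sqrt{2\tau}\,x)$. Then \eqref{main} becomes
\[
\mathcal P_\tau v=g(v),\qquad \mathcal P_\tau=\tau^{-1}\big(\sqrt{1-2\tau\Delta}-1\big)+1,\qquad g(v)=|v|^{p-1}v .
\]
Let $v_\tau$ correspond to $u_\omega$. By \cite[Theorems 1.3 and 2.1, Proposition 5.2]{CHS}, the following hold as $\tau\to0$.
\begin{enumerate}
\item[(i)] The operators $\mathcal P_\tau^{-1}:L^r\to W^{1,r}$ are uniformly bounded for each $1<r<\infty$, and $\mathcal P_\tau^{-1}\to(1-\Delta)^{-1}$ in the operator norm on $L^2$.
\item[(ii)] $v_\tau\to u_\infty$ in $H^1\cap L^\infty$.
\end{enumerate}
We also use two classical facts about \eqref{nls}, from \cite{Ca,Kw,We}.
\begin{enumerate}
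\item[(iii)] Every nonzero complex $H^1$ solution $w$ satisfies $\|w\|_{p+1}\ge\|u_\infty\|_{p+1}$, with equality only for $w=e^{i\phi}u_\infty(\cdot-y)$.
\item[(iv)] The kernel of the real-linear operator $1-\Delta-g'(u_\infty)$ is spanned by $iu_\infty$ and $\partial_1u_\infty,\dots,\partial_nu_\infty$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm-gs}]
Suppose that the theorem fails. Then, along a sequence $\tau\to0$, there are nontrivial solutions of $\mathcal P_\tau w_\tau=g(w_\tau)$ with $\|w_\tau\|_{p+1}\le\|v_\tau\|_{p+1}$ that are not of the form $e^{i\phi}v_\tau(\cdot-y)$.

In the original variables, their action is $O(\tau^{1/\gamma-n/2})$. Proposition \ref{lower} gives $\lambda\le C\tau$, that is, $\|w_\tau\|_\infty\le C$. The equation gives $\|w_\tau\|_2^2\le\|w_\tau\|_{p+1}^{p+1}$. So $\|w_\tau\|_2\le C$ and $\|w_\tau\|_\infty\ge1$. By (i), $w_\tau$ is bounded in $H^1\cap W^{1,2n}$, and hence uniformly equicontinuous.

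After translations, a subsequence converges locally uniformly to a nonzero solution $w$ of \eqref{nls}. By (ii), (iii) and Fatou's lemma,
\[
\|u_\infty\|_{p+1}\le\|w\|_{p+1}\le\liminf\|w_\tau\|_{p+1}\le\limsup\|w_\tau\|_{p+1}\le\|u_\infty\|_{p+1}.
\]
Thus we may assume that $w=u_\infty$, and the convergence is strong in $L^{p+1}$. By equicontinuity it is uniform. Since $2p>p+1$, we have $g(w_\tau)\to g(u_\infty)$ in $L^2$. By (i), $w_\tau\to u_\infty$ in $L^2$.

Choose $(\phi,y)$ to minimize $\|w_\tau-e^{i\phi}v_\tau(\cdot-y)\|_2$. Then $e^{i\phi}\to1$ and $y\to0$. Replacing $w_\tau$ by $e^{-i\phi}w_\tau(\cdot+y)$ preserves the convergence, and makes
\[
z_\tau=\frac{w_\tau-v_\tau}{\|w_\tau-v_\tau\|_2}
\]
orthogonal to $iv_\tau$ and to all $\partial_jv_\tau$. We have
\[
z_\tau=\mathcal P_\tau^{-1}(A_\tau z_\tau),\qquad A_\tau=\int_0^1g'\big(v_\tau+s(w_\tau-v_\tau)\big)\,ds .
\]
Here $A_\tau\to g'(u_\infty)$ uniformly, and $g'(u_\infty)$ vanishes at infinity. By (i), $z_\tau$ is bounded in $H^1$. So along a subsequence $A_\tau z_\tau$ converges strongly in $L^2$, and then so does $z_\tau$. The limit has norm one and lies in the kernel described in (iv). It is also orthogonal to that kernel, which is a contradiction.
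\end{proof}

\section{Concluding remarks}\label{sec-end}

By Theorem \ref{thm-sb}, the description of ground states in Theorem \ref{thm-gs} cannot extend to the whole range in which standing waves exist. For $a_n\omega_0\le\omega\le b\,\omega_0$, any ground state must be non-radial. We have not shown that the least action is attained there. By Proposition \ref{lower} and the bound $\|u\|_\infty^{p-1}\ge1-\omega$, the infimum is positive.

Three further questions remain open. For $p>p_*$ and fixed $n$, we do not know the exact infimum of the frequencies $\omega$ that admit standing waves, nor whether these frequencies form an interval. We do not know whether vortices appear before radial solutions for every $p\in(p_*,p^*)$. Finally, the solutions constructed here are complex-valued, and it would be interesting to know whether real-valued solutions also exist in the range of Theorem \ref{thm-sb}.

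\end{document}
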